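# Holonomy algebras of geodesically complete $G_2^*$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino and Kath classified the indecomposable Berger subalgebras of $\mathfrak g_2^*\subset\mathfrak{so}(4,3)$. All of them are known to be holonomy algebras of local metrics. We determine which are holonomy algebras of geodesically complete metrics. Exactly two, of dimensions 4 and 5, occur on no complete manifold. All the others are realised by complete metrics on $\mathbb R^7$.

## 1. Introduction

A subalgebra $\mathfrak h\subset\mathfrak{so}(4,3)$ is *indecomposable* if it preserves no proper non-zero non-degenerate subspace. It is a *Berger algebra* if it is spanned by the values of the algebraic curvature tensors with values in $\mathfrak h$. The space of these tensors is denoted by $\mathcal K(\mathfrak h)$. Every holonomy algebra is a Berger algebra.

**Known results.** Fino and Kath [FK1] classified the proper indecomposable Berger subalgebras of $\mathfrak g_2^*$ into Types I, II and III. Fino and Kath [FK2] and Volkhausen [V1, V2] then realised each of them by a local metric.

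Globally, much less is known. Symmetric spaces, which are complete, realise three abelian algebras [K, FK1]. Left-invariant metrics, which need not be complete, realise $\mathfrak g_2^*$ and a few further algebras [FL, FK1]. In Type III, left-invariant $G_2^*$-structures realise only the abelian algebras [BFK].

**New results.** We solve the realisation problem for complete metrics. The following two algebras, written in the notation of Section 2, are exceptional:

$$\mathfrak e_1=\mathfrak{co}(2)\ltimes\mathfrak m',\qquad \mathfrak e_2=\mathfrak s\ltimes\mathfrak y .$$

In [FK1], $\mathfrak e_1$ is the Type III algebra $\mathfrak u(1)\ltimes\mathfrak m(1,0,2)$, and $\mathfrak e_2$ is Type I, case (2)(c), with $i=j=0$. Metrics are smooth, and "complete" means geodesically complete.

**Theorem A.** *For an indecomposable subalgebra $\mathfrak h\subseteq\mathfrak g_2^*$, the following are equivalent.*

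1. *$\mathfrak h$ is the holonomy algebra of a complete manifold of signature $(4,3)$.*
2. *$\mathfrak h$ is the holonomy algebra of a complete metric on $\mathbb R^7$.*
3. *$\mathfrak h$ is a Berger algebra and is conjugate to neither $\mathfrak e_1$ nor $\mathfrak e_2$.*

**Theorem B.** *If the holonomy algebra of a complete manifold lies in $\mathfrak e_i$, for $i=1$ or $2$, then it lies in the abelian ideal $\mathfrak e_i\cap\mathfrak m$.*

So the local and complete classifications differ, unlike those for Berger's Riemannian list. Theorem B is a rigidity statement of Ehlers–Kundt type. The Ehlers–Kundt conjecture itself was recently disproved by Cairo [C].

Sections 3–6 prove (3)⇒(2), without using the local realisation theorems. Section 7 proves Theorem B, which gives (1)⇒(3). The implication (2)⇒(1) is trivial.

We borrow several classical ideas: sandwich waves from relativity, triangular geodesic equations as for generalised plane waves, and the minimisation argument of Hopf and Rinow. The metric in Section 6 is a real form of the Bryant–Salamon metric [BS].

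## 2. Notation and quoted results

Let $V=\mathbb R^7$ have basis $b_1,\dots,b_7$ and metric $2(b^1b^5+b^2b^6+b^3b^7)-(b^4)^2$. As in [FK1], $\mathfrak g_2^*$ is the stabiliser of $\sqrt2(b^{167}+b^{235})-b^4\wedge(b^{15}-b^{26}-b^{37})$. Angle brackets denote spans.

The stabiliser $\mathfrak p_1\subset\mathfrak g_2^*$ of $\mathbb Rb_1$ consists of the matrices

$$h(A,v,u,y)=\begin{pmatrix}\operatorname{tr}A&-u_2&u_1&\sqrt2v&0&-y_1&-y_2\\0&a_1&a_2&\sqrt2u_1&y_1&0&v\\0&a_3&a_4&\sqrt2u_2&y_2&-v&0\\0&0&0&0&\sqrt2v&\sqrt2u_1&\sqrt2u_2\\0&0&0&0&-\operatorname{tr}A&0&0\\0&0&0&0&u_2&-a_1&-a_3\\0&0&0&0&-u_1&-a_2&-a_4\end{pmatrix},\quad A=\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}.$$

We write this element as $A+v\mathsf v+\sum u_i\mathsf u_i+\sum y_i\mathsf y_i$. Put $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $E_1=\operatorname{diag}(1,0)$, $E_2=\operatorname{diag}(0,1)$, $\mathfrak d=\langle E_1,E_2\rangle$, and

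$$\mathfrak y=\langle\mathsf y_1,\mathsf y_2\rangle,\quad \mathfrak m'=\langle\mathsf v,\mathfrak y\rangle,\quad \mathfrak m=\langle\mathsf u_1,\mathsf u_2,\mathfrak m'\rangle,\quad \mathfrak s=\langle\operatorname{diag}(2,1),\,N+\mathsf u_2\rangle .$$

The ideal $\mathfrak m$ is nilpotent, with $[\mathfrak m,\mathfrak m]=\mathfrak m'$. An element $g$ of the Levi subgroup $GL_2\subset G_2^*$ sends $h(A,v,u,y)$ to $h(gAg^{-1},(\det g)v,gu,(\det g)gy)$.

Grade $V$ by $V_1=\langle b_1,b_2\rangle$, $V_0=\langle b_3,b_4,b_7\rangle$ and $V_{-1}=\langle b_5,b_6\rangle$. The stabiliser of $V_1$ is $\mathfrak p_2=\mathfrak q_0\oplus\mathfrak q_1\oplus\mathfrak q_2$, with $\mathfrak q_iV_j\subset V_{i+j}$. Here $\mathfrak q_0\cong\mathfrak{gl}(V_1)$ and $\mathfrak q_2=\mathbb R\mathsf y_1$. The space $\mathfrak q_1\cong\mathbb R^4$ has basis $(\epsilon_1,\dots,\epsilon_4)=(N,\mathsf u_1,\mathsf v,-\mathsf y_2)$.

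The intersection $\mathfrak p_1\cap\mathfrak p_2$ is given by $a_3=0$. On it, the $\mathfrak q_0$-part of $h(A,v,u,y)$ is $\left(\begin{smallmatrix}\operatorname{tr}A&-u_2\\0&a_1\end{smallmatrix}\right)$. For $\mathfrak h\subset\mathfrak p_2$, let $\mathfrak a$ be its projection to $\mathfrak q_0$ and put $Z=\mathfrak h\cap\mathfrak q_1$.

We use three facts from [FK1].

**(F1) The classification.** Every proper indecomposable Berger subalgebra of $\mathfrak g_2^*$ is conjugate to an algebra of one of the following kinds. This is the list of [FK1], regrouped, with Type I as restated in [FK2].

* **(a)** A subalgebra of $\mathfrak p_1\cap\mathfrak p_2$ containing $\langle\mathsf u_1,\mathfrak m'\rangle$, or the algebra $\mathbb R(N+\mathsf u_2)\ltimes\mathfrak m'$.
* **(b)** A subalgebra of $\mathfrak p_2$ containing $\mathfrak q_2$ and satisfying one of these conditions:
  * $Z=\mathbb R^4$;
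  * $\mathfrak a$ consists of scalar matrices;
  * $\mathfrak a$ is diagonal, and $Z$ contains $\langle\epsilon_2,\epsilon_3\rangle$ or $\langle\epsilon_1,\epsilon_4\rangle$;
  * $\mathfrak a\subset\mathfrak{co}(2)$ and $Z=Z_0:=\{(3r,s,r,3s)\}$.
* **(c)** $\mathbb RE_2\ltimes\langle\mathsf u_1,\mathfrak y\rangle$, $\mathfrak d\ltimes\langle\mathsf u_1,\mathfrak y\rangle$ or $\mathbb R(E_2+\mathsf u_1)\ltimes\mathfrak m'$. These are the three Type II algebras not covered by (b). In [FK1] their nilpotent parts are $\mathfrak n(2,4)$, $\mathfrak n(1,3)$ and $\mathfrak n(3,4)$.
* **(d)** $\mathfrak{sl}_2\ltimes\mathfrak m$, $\mathfrak{gl}_2\ltimes\mathfrak m$, $\langle\mathsf v,\mathsf y_1\rangle$, $\langle E_1,\mathsf v,\mathsf y_1\rangle$, or $\mathfrak l\ltimes\mathfrak m'$ with $\mathfrak l\in\{0,\mathbb RE_1,\mathfrak d,\mathfrak{sl}_2,\mathfrak{gl}_2\}$.
* **(e)** $\mathfrak{co}(2)\ltimes\mathfrak m$ or $\mathfrak s\ltimes\mathfrak m'$.
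* **(f)** $\mathbb R\Gamma\ltimes\mathfrak m$, where $\Gamma\in\mathfrak{gl}_2$ has non-real eigenvalues.
* **(g)** $\mathfrak e_1$ or $\mathfrak e_2$.

**(F2)** [FK1, Table 2]. For all real $t_0,\dots,t_6,s_1,s_2,j_1,j_2$ there is $R\in\mathcal K(\mathfrak p_2)$, depending linearly on these parameters, such that $R(V_i,V_j)\subset\mathfrak q_{i+j+2}$,

$$R(b_5,b_6)=\begin{pmatrix}t_0+t_1&t_2-t_3\\t_4-t_5&t_0+t_6\end{pmatrix},$$

and $R(V_0,V_{-1})$ is spanned by $(t_6,t_2,s_2,j_2)$, $(t_5,t_1,t_3,s_2)$, $(s_1,t_4,t_1,t_2)$ and $(j_1,s_1,t_5,t_6)$.

**(F3)** [FK1, Table 1]. Let $\mathcal V=\langle b_1,\dots,b_4\rangle$, and let $R$ lie in $\mathcal K(\mathfrak e_1)$ or $\mathcal K(\mathfrak e_2)$. Then $R(\mathcal V,\mathcal V)=0$, and $R(b_i,b_j)\in\mathfrak y$ unless $\{i,j\}$ is $\{5,6\}$ or $\{5,7\}$. For $\mathfrak e_2$ there is a number $k$ with

$$R(b_6,b_5)\equiv k\operatorname{diag}(2,1),\qquad R(b_7,b_5)\equiv k(N+\mathsf u_2)\pmod{\mathfrak y}.$$

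Indeed, in the parameter names of that table, both algebras force $a_i=r_i=x_i=j_1=j_2=0$, $u_2=u_3$, $b_4=c_2$ and $c_1=b_3$. The algebra $\mathfrak e_2$ also forces $b_2=b_3=c_3=c_4=0$ and $b_1=2b_4$.

**Structures.** An *$\mathfrak h$-structure* is a $V$-valued coframe $\theta$ together with an $\mathfrak h$-valued 1-form $\omega$ such that $d\theta+\omega\wedge\theta=0$. It defines a metric with Levi-Civita form $\omega$ and holonomy algebra in $\mathfrak h$. Geodesics, with affine parameter $\sigma$, satisfy $\frac{d}{d\sigma}\theta(\dot\gamma)+\omega(\dot\gamma)\theta(\dot\gamma)=0$.

For $\mathfrak h\subset\mathfrak p_1$ write $\theta=(\psi,\pi_1,\pi_2,\sqrt2\zeta,\tau,\eta_1,\eta_2)$ and $\omega=h(\mathbf A,\mathbf v,\mathbf u,\mathbf y)$. Put $J(u_1,u_2)=(u_2,-u_1)$. The metric is $2(\psi\tau+\pi\cdot\eta-\zeta^2)$, and the structure equations are

$$\begin{aligned}
d\tau&=\operatorname{tr}\mathbf A\wedge\tau,\\
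d\eta&=\mathbf A^\top\wedge\eta-J\mathbf u\wedge\tau,\\
d\zeta&=-\mathbf v\wedge\tau-\mathbf u^\top\wedge\eta,\\
d\pi&=-\mathbf A\wedge\pi-2\mathbf u\wedge\zeta-\mathbf y\wedge\tau-\mathbf v\wedge J\eta,\\
d\psi&=-\operatorname{tr}\mathbf A\wedge\psi+(J\mathbf u)^\top\wedge\pi-2\mathbf v\wedge\zeta+\mathbf y^\top\wedge\eta .
\end{aligned}\tag{1}$$

Points of $V$ are written $(s,p_1,p_2,\sqrt2z,t,x,y)$, and $w=(x,y)=x+iy$.

## 3. Kinds (a)–(d)

Call $\mathfrak h\subset\mathfrak p_2$ *tame* if $\mathfrak q_2\subset\mathfrak h$ and every element of $\mathfrak a$ equals $R(b_5,b_6)$ for some $R$ as in (F2) with $R(V_0,V_{-1})\subset Z$. The following matrices are obtained in this way, with all unlisted parameters zero.

| Matrix | Parameters | Requirement on $Z$ |
|---|---|---|
| identity | $t_0=1$ | none |
| $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ | $t_3=-1$ | $\epsilon_3\in Z$ |
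| $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ | $t_4=1$ | $\epsilon_2\in Z$ |
| $\operatorname{diag}(1,0)$ | $t_1=1$ | $\epsilon_2,\epsilon_3\in Z$ |
| $\operatorname{diag}(0,1)$ | $t_6=1$ | $\epsilon_1,\epsilon_4\in Z$ |
| $\left(\begin{smallmatrix}0&2\\-2&0\end{smallmatrix}\right)$ | $t_3=t_4=1$, $t_2=t_5=3$, $j_1=j_2=9$ | $Z_0\subset Z$ |

Hence all algebras of kinds (a) and (b) are tame.

A *sandwich* is a complete $\mathfrak p_1$-structure on $V$ with $\tau=dt$ which, for large $|t|$, is the standard flat structure $\theta=d(\mathrm{id})$, $\omega=0$.

**Proposition 1.** *For each tame $\mathfrak h$ there is a complete $\mathfrak h$-structure on $V$ with holonomy algebra $\mathfrak h$. If $\mathfrak h\subset\mathfrak p_1$, it is a sandwich.*

*Proof.* Let $B_i$ be a basis of $\mathfrak h$. Let $\varphi_i(t,x)$ be non-zero bump functions supported in disjoint discs inside the unit disc of $V_{-1}$. Put

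$$H=\varepsilon\sum\varphi_iB_i,\qquad\omega^0=H_x\,dt,\qquad\theta^0=(b_5+Hb_6)\,dt+b_6\,dx .$$

Then $d\theta^0+\omega^0\wedge\theta^0=0$. The connection $\omega^0$ vanishes outside the discs. Over the $i$-th disc it is $\mathbb RB_i$-valued and not flat. So its holonomy algebra is $\mathfrak h$. Let $\Omega^0$ be its curvature.

For small $\varepsilon$ the $V_{-1}$-part $e$ of $\theta^0$ is a coframe on the plane. By tameness we can choose $R=R(t,x)$ as in (F2) such that $R(V_0,V_{-1})\subset Z$ and $R(e(\partial_t),e(\partial_x))$ is the $\mathfrak q_0$-part of $\Omega^0(\partial_t,\partial_x)$. We take $R$ smooth and zero outside the discs. With fibre coordinate $\xi=\xi_0+\xi_1\in V_0\oplus V_1$, define on $V$

$$\theta=\theta^0+d\xi+\omega^0\xi+\tfrac12R(\xi_0,e)\xi_0,\qquad \omega'=\omega^0+R(\xi_0,e)+\tfrac12R(\xi_0,d\xi_0).$$

Then $\theta$ is a coframe and $\omega'$ is $\mathfrak h$-valued.

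The torsion $\Theta=d\theta+\omega'\wedge\theta$ has no $V_{-1}$-part. Writing $e_1=e(\partial_t)$ and $e_2=e(\partial_x)$, its $V_0$-part is

$$\big(R(e_1,e_2)\xi_0+R(\xi_0,e_1)e_2+R(e_2,\xi_0)e_1\big)\,dt\wedge dx=0 .$$

The only terms of $\Theta$ containing $d\xi$ are of type $d\xi_0\wedge e$. On a vector $\xi_0'\in V_0$ and a base vector they give

$$\tfrac12\big(R(\xi_0',e)\xi_0+R(e,\xi_0)\xi_0'+R(\xi_0,\xi_0')e\big)=0 .$$

So $\Theta$ is a $V_1$-valued multiple of $dt\wedge dx$. It is affine in $\xi_1$ and vanishes at $\xi=0$.

Since $\mathsf y_1:V_{-1}\to V_1$ is invertible, there is a unique $\mathfrak q_2$-valued combination $\omega''$ of $dt$ and $dx$ with $\omega''\wedge e=-\Theta$. Thus $(\theta,\omega'+\omega'')$ is an $\mathfrak h$-structure. Its connection restricts to $\omega^0$ on $\{\xi=0\}$, so its holonomy algebra is $\mathfrak h$.

The $V_{-1}$-part of the geodesic equation is that of a connection on $\mathbb R^2$ whose Christoffel symbols are $O(\varepsilon)$ and supported in the unit disc. For small $\varepsilon$, a non-constant geodesic of this connection leaves the disc with almost unchanged velocity and then continues as a straight line. Given this base curve, the $V_0$-part is a linear inhomogeneous equation for $\xi_0$. Given $\xi_0$, the $V_1$-part is such an equation for $\xi_1$. Hence the metric is complete.

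Finally, if $\mathfrak h\subset\mathfrak p_1$, then $Hb_6$ has no $b_5$-component, so $\tau=dt$. ∎

**Stacking.** Given two sandwiches, translate one in $t$ until their non-standard slabs are disjoint, and glue them along the flat region in between. The result is complete. Indeed, $\dot t$ cannot change sign along a geodesic, by the first equation of (1). So in each direction a geodesic eventually lies in a region where the metric agrees with one of the two complete metrics.

The holonomy algebra at a point between the slabs contains those of both pieces. Also, $GL_2$ carries sandwiches to sandwiches. Therefore *every algebra generated by finitely many $GL_2$-conjugates of tame subalgebras of $\mathfrak p_1$ is the holonomy algebra of a sandwich.*

This covers (c) and (d). Each of those algebras is generated by some of the tame algebras

$$\langle\mathsf u_1,\mathsf y_1\rangle,\quad\langle\mathsf v,\mathsf y_1\rangle,\quad\langle N,\mathsf y_1\rangle,\quad\langle E_1,\mathsf y_1\rangle,\quad\mathbb R(E_1+\mathsf u_2)\ltimes\mathfrak m'$$

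and their conjugates under $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

## 4. An ansatz, and kind (e)

Let $X,k$ be $\mathbb R^2$-valued functions of $(t,w)$, and let $f,\alpha^0,S^0$ be real functions of $(t,w)$. Write $\partial X$ for the Jacobian in $w$, and put $\mathcal D=\partial_t+X_1\partial_x+X_2\partial_y$. Define

$$\begin{gathered}
A=(\partial X)^\top+fN^\top,\qquad m=(k_1,\,k_2-2fz),\qquad U=-\partial_xm,\\
\alpha=Ap+(0,\,fp_1+\alpha^0)+4\textstyle\int_0^zU\,dz,\\
-2Y=\partial_x\alpha_2-\partial_y\alpha_1+(\mathcal D+\operatorname{tr}A)k_1,\\
S=-s\operatorname{tr}A+JU\cdot p-2\textstyle\int_0^zY|_{p=0}\,dz+S^0 .
\end{gathered}$$

**Lemma 2.** *The coframe*

$$\tau=dt,\quad\eta=dw-X\,dt,\quad\zeta=dz,\quad\pi=dp+m\,\eta_2,\quad\psi=ds+\alpha\cdot\eta-S\,dt$$

*satisfies (1) with $\mathbf A=A\,dt$, $\mathbf u=U\,dt-(0,f\eta_2)$, $\mathbf v=U\cdot\eta+Y\,dt$ and a suitable $\mathbf y$. Geodesics with $\dot t=0$ are complete.*

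*If $f=0$, the other geodesics satisfy, with $'=d/dt$,*

$$w'=X+q,\qquad q'=(\partial X-\operatorname{div}X)\,q-JU,\qquad(\log|\dot t|)'=\operatorname{div}X,\tag{2}$$

*and they exist as long as the solution of (2) does.*

*Proof.* We have $d\eta=dt\wedge(\partial X)\eta$, and the first three equations of (1) follow at once. The fourth holds modulo $dt$, because $U=-\partial_xm$ and $\partial_zm=(0,-2f)$. Its $dt$-part holds exactly when

$$\mathbf y\equiv A\,dp+2U\,dz+YJ\eta+(\mathcal Dm+Am)\,\eta_2+m\,(a_2\eta_1+a_4\eta_2)\pmod{dt}.$$

Modulo $dt$, the fifth equation now reads

$$d\alpha^\top\wedge dw\equiv(A\,dp+4U\,dz)^\top\wedge dw+f\,dp_1\wedge dy-\big(2Y+(\mathcal D+\operatorname{tr}A)k_1\big)\,dx\wedge dy .$$

This holds by the definitions of $\alpha$ and $Y$.

The terms in $dt\wedge ds$, $dt\wedge dp$ and $dt\wedge dz$ require $S_s=-\operatorname{tr}A$, $S_p=JU$ and $S_z=-2Y$. These hold because the $p$-dependent part of $-2Y$ is $2f_xp_1=\partial_z(JU\cdot p)$. The remaining terms, in $dt\wedge\eta$, determine the $dt$-coefficient of $\mathbf y$. That coefficient is affine in $(p,s)$.

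If $\dot t=0$, then $\ddot w=0$, and $z,p,s$ are found successively by quadrature. If $f=0$, the $\tau$- and $\eta$-parts of the geodesic equation give (2). In this case $U$ depends only on $(t,w)$, while $Y$ is affine in $z$ and independent of $(p,s)$. So the equation for $z$ is linear. Given $z$, the equations for $(p,s)$ are linear too. ∎

For kind (e), take $f=\alpha^0=S^0=0$ and $k=-\int_0^xU\,dx$. Then $X$ and $U$ can be prescribed freely. Let $\chi(t)\ge0$ be a non-zero bump function.

**The algebra $\mathfrak{co}(2)\ltimes\mathfrak m$.** Take $X=\chi(t)w^2$ and $JU=X_t+\overline{X_w}X$. Then (2) gives $w''=(X_w-\overline{X_w})\,w'$. So $|w'|$ is constant, and solutions exist for all $t$.

**The algebra $\mathfrak s\ltimes\mathfrak m'$.** Let $a_0(x)$ be non-constant and non-decreasing, with compactly supported derivative. Put

$$a=\chi(t)a_0(x),\qquad n=a_xy,\qquad X=\big(2\textstyle\int_0^xa\,dx,\ ay\big),\qquad U=(0,n).$$

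Then $(A,U)$ takes values in $\mathfrak s$, and (2) gives

$$q_1'=-aq_1-n,\qquad q_2'=nq_1-2aq_2 .$$

Work on a bounded $t$-interval. The quantity $Q=q_2+q_1^2/2$ satisfies $Q'=-2aQ$, so it is bounded. Also $y'=ay+Q-q_1^2/2$.

In forward time this gives $y\le C$, hence $n\le C$, hence $q_1\ge-C$. In backward time it gives $y\ge-C$, hence $n\ge-C$, and again $q_1\ge-C$.

The integral $\int a_0'(x)x'\,dt$ is bounded, and $x'=q_1+O(1)$ on the support of $a_0'$. Therefore $\int a_0'(x)|q_1|\,dt\le C$. The function $\mathcal N=1+|y|+q_1^2$ satisfies $|\mathcal N'|\le C(1+a_0'(x)|q_1|)\mathcal N$, so it is bounded by Gronwall's lemma. Finally $|x'|\le C(1+|x|)$. Thus solutions exist for all $t$.

In both cases geodesics with $\dot t\ne0$ cross the slab, so we obtain a sandwich whose connection form lies in the required algebra $\mathfrak h$. Modulo $\mathfrak m$ its curvature is $dA\wedge dt$, whose values span $\mathfrak h/(\mathfrak h\cap\mathfrak m)$. Stacking with a sandwich for the tame algebra $\mathfrak h\cap\mathfrak m$ gives holonomy algebra exactly $\mathfrak h$.

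## 5. Kind (f)

Here the geodesic equation is not triangular. We start with a polynomial metric and modify it near infinity infinitely often. Each modification steers a compact family of geodesics onto a stable trajectory of infinite affine length.

### 5.1 The reduced system

After scaling and conjugating, $\Gamma=\left(\begin{smallmatrix}T&-D\\1&0\end{smallmatrix}\right)$, where either $T=0$ and $D=1$, or $T=-1$ and $D>1/4$. In Lemma 2 take

$$f=x,\quad X=\tfrac12x^2(T,-D),\quad k=(\tfrac14DTx^4,0),\quad\alpha^0=\beta_1x^6,\quad S^0=\beta_2x^8+\tfrac12G(t,x).$$

The constants $\beta_i$ and the function $G$ will be chosen below. Call the metric $g_G$.

We have $A=x\Gamma$, so the holonomy algebra lies in $\mathbb R\Gamma\ltimes\mathfrak m$ and projects onto $\mathbb R\Gamma$. The curvature on $(\partial_z,\partial_t)$ lies in $\mathfrak m$ and has $u$-part $\partial_zU=(0,2)$. Since $\Gamma$ has no real eigenvector, the holonomy algebra contains $\mathfrak m$. Thus *every $g_G$ has holonomy algebra $\mathbb R\Gamma\ltimes\mathfrak m$.* It remains to achieve completeness.

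Parametrise a geodesic with $\dot t>0$ by $t$. In this section write

$$\tau=\dot t,\qquad\eta_1=x'-\tfrac T2x^2,\qquad\eta_2=y'+\tfrac D2x^2 ,$$

and use $r=2s-Dx^2p_2$ in place of $s$. Then $\ell=\frac12g_G(\gamma',\gamma')$ is

$$\ell=\tfrac12(r'+Txr-G)+p_2'\big(\eta_2+\tfrac D2x^2\big)+(p_1'+Txp_1)\eta_1+2p_1(x\eta_2-z)+\Lambda,$$

where

$$\begin{aligned}\Lambda={}&-z'^2+4z^2\eta_2-2xz\eta_2^2+DT\big(\tfrac14x^4\eta_2-4x^3z\big)\eta_1\\&-\tfrac34DT^2x^5z+\beta_1(x^6\eta_2-6x^5z)-\beta_2x^8 .\end{aligned}$$

The geodesic satisfies $(\tau\ell_{\xi'})'=\tau\ell_\xi$ for each coordinate $\xi\ne t$, and $\tau^2\ell$ is constant. Put $c_1=\eta_2+\frac D2x^2$, $c_2=\ell_{y'}$ and $c_3=\ell$. The equations for $r,p_2,y$ and the conservation law give

$$\tau'=Tx\tau,\qquad c_1'=-Txc_1,\qquad c_2'=-Txc_2,\qquad c_3'=-2Txc_3 .\tag{3}$$

The equations for $p_1$ and $z$ give

$$2z=2x\eta_2-\eta_1',\qquad p_1=z''+Txz'+\tfrac12\Lambda_z .$$

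Write $x_j=d^jx/dt^j$. Then $z=-\frac12x_2+\cdots$ and $p_1=-\frac12x_4+\cdots$. All of $z,z',p_1,p_1',y',p_2'$ are polynomials in $x_0,\dots,x_5,c_1,c_2$. The equation for $x$ and the definition of $c_3$ become

$$x_6=G_x-Tr+P,\qquad r'=G-Txr+2c_3+W,\tag{4}$$

where $P$ and $W$ are polynomials in $x_0,\dots,x_5,c_1,c_2$.

Give $x_j,r,c_1,c_2,c_3$ the weights $j+1,7,2,6,8$. Then $P$ and $W$ are homogeneous of weights 7 and 8. In particular they have no linear terms.

We call (3)–(4), for the state $\Xi=(x_0,\dots,x_5,r,c)$, the *reduced system*. A geodesic exists as long as its state does, and its affine length is $\int dt/\tau$.

**Variational form.** Up to boundary terms,

$$\int\tau\ell=\int\Big[\big(\tfrac r2+p_1\eta_1\big)(Tx\tau-\tau')+\tau p_2'\big(\eta_2+\tfrac D2x^2\big)+\tau p_1(2x\eta_2-2z-\eta_1')+\tau\big(\Lambda-\tfrac G2\big)\Big].$$

For $c=0$, the equations above say that this integral is stationary in $\tau,x,z,\eta_2$ and in the three Lagrange multipliers. So for $c=0$ the reduced system is the Euler–Lagrange equation of $\int\tau(L+2G)\,dt$. Here $L=-4\Lambda$, with the substitutions

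$$\eta_2=-\tfrac D2x^2,\qquad-2z=x_2-Txx_1+Dx^3 .$$

If $T=-1$, the unknown is $\tau$, and $x=-\tau'/\tau$. If $T=0$, the unknown is $x$, while $\tau$ is constant and $r$ decouples.

Up to terms of degree at most one in $x_2$ with coefficients in $x,x_1$, we have

$$L=(x_3-Txx_2-Tx_1^2+3Dx^2x_1)^2+2Dx^2x_2^2 .$$

Integrating by parts with the weight $\tau$, we may therefore take

$$L=x_3^2+\big(5Tx_1+(2T^2-4D)x^2\big)x_2^2+\Pi(x,x_1).\tag{5}$$

The polynomial $\Pi$ has weight 8, and it is even in $x_1$ if $T=0$. Varying $\beta_1,\beta_2$ adds an arbitrary combination of $x^4x_1^2$ and $x^8$ to $\Pi$. The monomial $x^6x_1$ is equivalent to $-\frac T7x^8$.

### 5.2 A stable trajectory

For $G=x^2/2$, the linearisation of the reduced system at $\Xi=0$ has as eigenvalues $0$ and the sixth roots of unity. The eigenvalue $1$ is simple and has strictly largest real part. Its eigenvector $\mathbf e$ has all $x_j=1$ and $r=c=0$.

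In polar coordinates the system extends smoothly to radius zero. There $\mathbf e/|\mathbf e|$ is a hyperbolic equilibrium with one unstable direction. We call its outgoing orbit of positive radius the *unstable branch*. It lies in $\{c=0\}$.

**Lemma 3.** *There are constants $\beta_1,\beta_2$, a smooth function $G_*(x)$ equal to $x^2/2$ near $0$, and a solution $\Xi_*$ of the reduced system for $G_*$ with the following properties.*

1. *$\Xi_*$ begins as the unstable branch, and $x_1>0$ along it.*
2. *Every solution passing sufficiently close to a given point of $\Xi_*$ has, from then on, $x_1>0$ and $\int dt/\tau=\infty$.*

*Proof.* We first find a model solution for large $x$, and then join it to the unstable branch.

*The model for $T=-1$.* We seek the solution $\tau=\varrho:=-t$, $x=1/\varrho$, with $G=0$ and $c=0$. By homogeneity this imposes one linear condition on $L$. The term $\tau x^8=\tau'^8/\tau^7$ contributes $49\varrho^{-8}\ne0$ to the Euler–Lagrange expression, so $\beta_2$ can be chosen to satisfy the condition. We may still add any multiple of $x^4(x_1-x^2)^2$ to $L$.

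Put $\tau=\varrho e^\phi$. The linearised equation sends $\phi=\varrho^\nu$ to $2\mathcal I(\nu)\varrho^{\nu-7}$, for a polynomial $\mathcal I$. By self-adjointness, $\mathcal I$ is a polynomial in $\mu=\nu(6-\nu)$.

By (5), the quadratic part of $\tau L$ is

$$\varrho\,(\phi'''')^2-(3+4D)\varrho^{-1}(\phi''')^2$$

plus terms with at most five derivatives in total. Hence, up to terms of degree at most two in $\mu$,

$$\mathcal I=\mu(\mu-5)(\mu-8)(\mu-9)-(3+4D)\mu^3 .$$

Scaling $\tau$ and translating $t$ give the roots $\nu=0$ and $\nu=-1$. Therefore

$$\mathcal I=\mu(\mu+7)\big(\mu^2-(32+4D)\mu+\kappa\big)$$

for some constant $\kappa$. Adding $x^4(x_1-x^2)^2$ to $L$ adds $\mu(\mu+7)$ to $\mathcal I$. So we can arrange $\kappa=(16+2D)^2$. The roots other than $0,-1$ are then $6$, $7$ and four roots with real part $3$.

Now use the time $d\vartheta=x\,dt$ and the variables

$$x_1/x^2,\ \dots,\ x_5/x^6,\quad r/x^7,\quad c_1/x^2,\quad c_2/x^6,\quad c_3/x^8,\quad 1/x .$$

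The system is autonomous, and the model tends to an equilibrium. The first six variables contribute the eigenvalues $-\nu$, for the six roots just found. By (3), the last four contribute $-1,-5,-6,-1$. So the equilibrium attracts exponentially.

Since $\frac{d}{d\vartheta}\log(\tau x)=x_1/x^2-1$, the product $\tau x$ has a positive limit along each attracted solution. Hence $\int dt/\tau=\int d\vartheta/(\tau x)=\infty$.

These conclusions persist for any $G\in\langle x,\,x\log x\rangle$. Indeed, $G/x^8$ and $G_x/x^7$ are then $C^1$ functions of $1/x$ that vanish at $0$ together with their derivatives.

*The model for $T=0$.* Choose $\beta_1,\beta_2$ so that $\Pi=3x^4x_1^2+\text{const}\cdot x_1^4$, and take $G=\frac32x^6$. For $c=0$ the equation is

$$x_6=-4x^2x_4-3x^4x_2-16xx_1x_3-12xx_2^2-6x^3x_1^2+9x^5+\text{const}\cdot x_1^2x_2 .$$

Put $\upsilon_j=x_j/x^j$ for $1\le j\le5$. For $x\ge1$ and bounded $\upsilon$ and $c$, the reduced system gives

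$$x'=x\upsilon_1,\qquad\upsilon'=xM\upsilon+Q(\upsilon)+O(1/x+|c|),$$

where

$$\begin{aligned}M\upsilon&=(\upsilon_2,\upsilon_3,\upsilon_4,\upsilon_5,-3\upsilon_2-4\upsilon_4),\\ Q_j&=-j\upsilon_1\upsilon_j+\delta_{j5}(9-6\upsilon_1^2-12\upsilon_2^2-16\upsilon_1\upsilon_3).\end{aligned}$$

The eigenvalues $\nu=0,\pm i,\pm i\sqrt3$ of $M$ are simple. Right and left eigenvectors are

$$(1,\nu,\nu^2,\nu^3,\nu^4)\quad\text{and}\quad(\nu^4+4\nu^2+3,\ \nu^3+4\nu,\ \nu^2+4,\ \nu,\ 1).$$

Let $\upsilon^0=(1,0,0,0,0)$ and $F=dQ(\upsilon^0)$. The eigenvectors show that $Q(\upsilon^0)=(-1,0,0,0,3)$ equals $-Mh$ for some vector $h$. They also show that the diagonal part $F_0$ of $F$ in the eigenbasis has entry $-6$ for $\nu=0$, and $-5/2$ for the other four eigenvalues.

Choose $F_1$ with $[F_1,M]=F-F_0$, and substitute $\upsilon=\upsilon^0+v+x^{-1}(h+F_1v)$. Then

$$v'=(xM+F_0)v+O(|v|^2+1/x+|c|).$$

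Use the Hermitian norm for which the eigenbasis is orthonormal. In it $M$ is skew and $F_0\le-5/2$. So for small $\delta$ the open set $\{|v|<\delta,\ |c|<\delta^2,\ x>\delta^{-2}\}$ is forward invariant.

In this set $x'/x$ is close to $1$, so solutions exist for all later times. Since $\tau$ is constant, they have infinite affine length. As the model we take any solution in this set with $c=0$.

*Joining.* Choose a smooth function $x(t)$ with $x'>0$ that agrees at first with the unstable branch and eventually with a time translate of the model. Along it, with $c=0$, solve the linear system

$$\frac{d}{dt}G_*(x(t))=x_1(x_6+Tr-P),\qquad r'=G_*-Txr+W,$$

starting from the values on the unstable branch. This defines $G_*$ and $\Xi_*$. We put $G_*=x^2/2$ for $x\le0$.

For large $x$, the differences $\delta G,\delta r$ from the model solve the homogeneous system. If $T=0$, then $\delta G$ is constant, which affects only $r$. If $T=-1$, then

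$$\delta r=-\delta G_x,\qquad x^2\delta G_{xx}-x\,\delta G_x+\delta G=0 .$$

So $\delta G\in\langle x,\,x\log x\rangle$, and $\Xi_*$ tends to the attracting equilibrium. In both cases property 2 follows by continuous dependence on initial data. ∎

### 5.3 Steering a compact family of geodesics

Fix $\beta_1,\beta_2,G_*$ as in Lemma 3.

**Lemma 4.** *Let $G^0\in C_c^\infty(\mathbb R^2)$, and let $K$ be a compact set of tangent vectors with $\dot t>0$. For every sufficiently large $\rho$ there is a smooth $G$, equal to $G^0$ on $[-\rho,\rho]^2$, such that all $g_G$-geodesics with initial vector in $K$ are forward complete.*

*Proof.* Take $\rho$ so that $(-\rho,\rho)^2$ contains $\operatorname{supp}G^0$ and the $(t,x)$-projection of $K$. Put $b=2\rho+2$.

Choose smooth functions $\Sigma_0(x)$ and $\Sigma_1(x)$, both equal to $x^2/2$ for $x\ge\rho+1$, such that:

* $\Sigma_0$ vanishes on $[-\rho,\rho]$, and $\Sigma_0'$ is positive elsewhere and monotone near $\pm\rho$;
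* $\Sigma_1'>0$ everywhere.

Let $\Sigma(t,x)$ be a smooth $t$-dependent convex combination of the two, equal to $\Sigma_0$ for $t\le\rho$ and to $\Sigma_1$ for $t\ge\rho+1$. On $|x|\le b$ we then have $|\Sigma|\le C\Sigma_x$. There we also have $\Sigma_x\ge1/C$ whenever $x\le-\rho-1$ or $t\ge\rho+1$.

For large $\lambda$ the following two definitions agree on their overlap:

$$G=G^0+\lambda^6\Sigma\quad(x\le b),\qquad G=\lambda^8G_*(x/\lambda)\quad(x\ge\rho+1).$$

Below, constants are independent of $\lambda$ and of the initial vector in $K$.

*Step 1: an a priori estimate.* Follow a solution from its initial time $t_0$ while $|x|\le b$ and $t\le\rho+2$. With all integrals taken from $t_0$ to $t$, put

$$I=\int\lambda^6\Sigma_x,\qquad\Delta=\int|x_6-\lambda^6\Sigma_x|,\qquad B=1+I+\Delta .$$

We use the Gagliardo–Nirenberg inequalities [N] on an interval. For $0<j<n$ and $1\le p\le\infty$ they state that

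$$\|x^{(j)}\|_{np/j}\le C\|x^{(n)}\|_p^{j/n}\|x\|_\infty^{1-j/n}+C\|x\|_\infty .$$

To make the constants uniform, extend $x$ to $[t_0-1,t_0]$ by its Taylor polynomial of degree five. The cases $(n,p)=(6,1)$ and $(5,\infty)$ give

$$\int|x_j|^{6/j}\le CB,\qquad|x_j|\le CB^{j/5}\qquad(1\le j\le5).$$

The $c_i$ are bounded, by (3). Since $P$ and $W$ have weights 7 and 8 and no linear terms,

$$|P|\le C\Big(1+\sum|x_j|^{5/j}\Big),\qquad|W|\le C\Big(1+\sum|x_j|^{6/j}\Big).$$

So (4) gives $|r|\le CB$, and then $\Delta\le CB^{5/6}+C\int B$.

Integrating $x_5\ge I-\Delta-C$ gives $\int I\le CB^{4/5}+\int\Delta$. Hence $\Delta\le CB^{5/6}+C\int\Delta$. As $B$ is non-decreasing, Gronwall's lemma yields $\Delta\le CB^{5/6}$. Consequently

$$B\le C(1+I),\qquad\int I\le C(1+I)^{5/6},\qquad x_5\ge\tfrac12I-C,\qquad x_j\ge-C\ \ (1\le j\le5).\tag{6}$$

Since $I\le C\lambda^6$, the solution exists up to the first time $t_*$ at which $|x|=b$ or $t=\rho+2$.

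*Step 2: the solution exits at $x=b$.* Suppose that $t_*=\rho+2$ or $x(t_*)=-b$. Then $\Sigma_x\ge1/C$ on a time interval of length $1/C$; in the second case this uses $x_1\ge-C$. So $\int I\ge\lambda^6/C$. For large $\lambda$ this contradicts the bound $\int I\le C\lambda^5$ from (6). Thus $x(t_*)=b$.

Write $I_*=I(t_*)$. We have $I'\le C_1\lambda^6$, so $I\ge I_*/2$ on a final interval of length $l=I_*/(2C_1\lambda^6)$. Taylor's formula on that interval, together with (6), gives $I_*l^5\le C$. Hence $I_*\le C\lambda^5$. At time $t_*$ we therefore have

$$x=b,\qquad-C\le x_j\le C\lambda^j,\qquad|r|\le C\lambda^5,\qquad|c|\le C.\tag{7}$$

*Step 3: capture.* Divide each variable of weight $j$ by $\lambda^j$, and use the time $\lambda(t-t_*)$. The rescaled state $\tilde\Xi$ solves the reduced system for $G_*$ as long as $\tilde x\ge\tilde x(0)/2$.

Suppose the lemma fails along a sequence $\lambda\to\infty$. By (7), after passing to a subsequence, $\lambda\tilde\Xi(0)$ converges to a vector $\xi$ with $x_0=b$, all $x_j\ge0$ and $r=c=0$.

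The linearised flow from $\xi$ is $x_j'=x_{j+1}$, $x_5'=x_0$. Along it $x_0\ge b$, and the direction converges to that of $\mathbf e$. So, in polar coordinates, $\tilde\Xi(0)$ converges to a point on the stable manifold of the hyperbolic equilibrium of §5.2. By the Hartman–Grobman theorem, these orbits pass arbitrarily close to a given point of the unstable branch.

The condition $\tilde x\ge\tilde x(0)/2$ holds throughout. On the initial bounded time interval it follows from convergence to the linearised flow, and afterwards $\tilde x_1>0$. Lemma 3 now shows that these geodesics have infinite affine length, a contradiction. ∎

### 5.4 Completeness

The map $-\mathrm{id}$ of $V$ carries $g_G$ to $g_{G(-t,-x)}$. So Lemma 4 also holds for vectors with $\dot t<0$.

Choose compact sets $K_n$ of tangent vectors, each contained in $\{\dot t>0\}$ or in $\{\dot t<0\}$, such that every vector with $\dot t\ne0$ lies in infinitely many of them. Starting from $G^0=0$, we construct $G^n\in C_c^\infty(\mathbb R^2)$ such that the geodesics from $K_j$ exist on $[0,j]$ for all $j\le n$.

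At stage $n$, apply Lemma 4 to $G^{n-1}$ and $K_n$. Take $\rho\ge n$ so large that all geodesic segments secured earlier lie over $(-\rho,\rho)^2$. The new segments, with parameter in $[0,n]$, fill a compact set. Cut off $G$ outside a larger square containing the projection of this set, and call the result $G^n$.

On each compact set the sequence $G^n$ is eventually constant, so it has a smooth limit $G$. All geodesics of $g_G$ with $\dot t\ne0$ are complete by construction. The others are complete by Lemma 2. This settles kind (f).

## 6. The algebra $\mathfrak g_2^*$

Let $M=\Lambda^2_+H^4\cong\mathbb R^7$, where $H^4$ has curvature $-1$. For a local orthonormal coframe put $\Sigma^i=e^{0i}+e^{jk}$, with $(i,j,k)$ cyclic. Let $a=(a^i)$ be the fibre coordinates, and let $\beta=da+\mathcal A\times a$ be their covariant differential.

The curvature of $\mathcal A$ is $\Sigma$. So $\Sigma$ is covariantly closed, and the covariant exterior derivative of $\beta$ is $\Sigma\times a$. Therefore $\sum\beta^i\wedge\Sigma^i$ is closed, and

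$$d\beta^{123}=-\tfrac12\,d|a|^2\wedge\sum\beta^i\wedge\Sigma^i,\qquad d\sum\beta^{jk}\wedge\Sigma^i=-2\,d|a|^2\wedge e^{0123}.$$

With $h=(1+2|a|^2)^{1/4}$, it follows that the forms

$$\varphi=h^{-3}\beta^{123}+h\sum\beta^i\wedge\Sigma^i,\qquad\pm{*\varphi}=h^4e^{0123}+\sum\beta^{jk}\wedge\Sigma^i$$

are closed. Thus $\varphi$ is a torsion-free $G_2^*$-structure, with Ricci-flat metric $h^{-2}|\beta|^2-h^2g_{H^4}$.

*Completeness.* In terms of vertical and horizontal momenta, the geodesic Hamiltonian is $h^2|p_{\rm v}|^2-h^{-2}|p_{\rm h}|^2$. The flow of $|p_{\rm h}|^2$ moves $a$ and $p_{\rm v}$ by parallel transport. Hence $|p_{\rm h}|^2$ Poisson-commutes with the Hamiltonian. Since $h\ge1$, both terms of the Hamiltonian are bounded along each geodesic. So each geodesic has bounded speed in the complete Riemannian metric $h^{-2}|\beta|^2+h^2g_{H^4}$, and is therefore complete.

*Holonomy.* At a point of the zero section, the isotropy group $SO(4)$ acts as a maximal compact subgroup of $G_2^*$ and normalises the holonomy algebra. The complement of $\mathfrak{so}(4)$ in $\mathfrak g_2^*$ is irreducible of dimension 8 and generates $\mathfrak g_2^*$. So the holonomy algebra either equals $\mathfrak g_2^*$ or lies in $\mathfrak{so}(4)$.

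In the second case the totally geodesic zero section would be a local de Rham factor, hence Ricci-flat. This is false. So the holonomy algebra is $\mathfrak g_2^*$, and (3)⇒(2) in Theorem A is proved.

## 7. Proof of Theorem B

Let $M$ be complete, with holonomy algebra in $\mathfrak e\in\{\mathfrak e_1,\mathfrak e_2\}$. We may assume that $M$ is simply connected. We use frames in the parallel reduction to the connected group of $\mathfrak e$.

The ideal $\mathfrak k=\mathfrak e\cap\mathfrak m$ acts trivially on $V/\mathcal V$. By the Ambrose–Singer theorem it suffices to show that the curvature takes values in $\mathfrak k$.

### 7.1 Three-dimensional models

The leaf space of $\mathcal V$ need not be Hausdorff, so we work with transversals. Let $c:\mathbb R\to M$ be a geodesic with a parallel frame in which $\tau(\dot c)=1$. Define

$$\Phi_c(t,w)=\exp_{c(t)}(xb_6+yb_7),$$

and transport the frame along the rays. Pull back $\theta$ modulo $\mathcal V$, and $\omega$ modulo $\mathfrak k$.

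The slices $t=\text{const}$ map into leaves of $b_1^\perp$. By (F3), the curvature vanishes modulo $\mathfrak k$ on these leaves. So on each slice $\tau=0$, $\mathbf A=\mathbf u=0$ and $\eta=dw$. Now (1) gives

$$\tau=dt,\qquad\eta=dw-X\,dt,\qquad\mathbf A=(\partial X)^\top dt,\qquad\mathbf u=U\,dt,$$

where $\partial X$ and $U$ vanish at $w=0$. These forms define a torsion-free connection on $\mathbb R^3$, whose geodesics satisfy (2). Call this space $\mathcal M_c$. Since $c$ may pass through any point of $M$, it suffices to show that $\mathcal M_c$ is flat.

**Lemma 5.** *Let $\gamma:[0,\sigma_*)\to\mathcal M_c$ be a geodesic with a parallel frame in which $\tau(\dot\gamma)=1$. Repeat the construction above inside $\mathcal M_c$, starting from $\gamma$. Then the resulting functions $\hat X,\hat U$ on $[0,\sigma_*)\times\mathbb R^2$ extend smoothly to $\mathbb R\times\mathbb R^2$.*

*Proof.* By (F3), $R(\mathcal V,V)\subset\mathfrak y$. Also $\mathfrak y\mathcal V=0$. For $\xi\in\mathcal V$, the second Bianchi identity shows that $\nabla_\xi R$ has values in $\mathfrak y$. Pair symmetry then gives $(\nabla_\xi R)(\mathcal V,\cdot)=0$.

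Extend $\Phi_c$ to $\mathbb R^3\times\mathcal V$ by $(n,\xi)\mapsto\exp_{\Phi_c(n)}\xi$, again with radially parallel frames. Let $\theta^0,\omega^0$ be the forms on $\{\xi=0\}$. Integrating Cartan's structure equations along the rays, and using $R(\mathcal V,\mathcal V)=0$, gives

$$\theta=\theta^0+d\xi+\omega^0\xi,\qquad\omega=\omega^0+R(\xi,\theta^0).$$

So the extended map is a local diffeomorphism, and the projection to $\mathcal M_c$ is affine. Because $R(\xi,\cdot)\mathcal V=0$, the geodesic equation for $\xi$ over a given geodesic of $\mathcal M_c$ is linear.

Thus $\gamma$ and all the rays issuing from it lift to geodesics on their whole domains. The image in $M$ of the lift of $\gamma$ extends to a complete geodesic $\hat c$. The data of $\mathcal M_{\hat c}$ extend $\hat X$ and $\hat U$. ∎

### 7.2 The algebra $\mathfrak e_2$

Write the connection form of $\mathcal M_c$ as $\big(a\operatorname{diag}(2,1)+n(N+\mathsf u_2)\big)dt$. By (F3), $a_x=n_y=k$ and $a_y=n_x=0$. So $k$ depends only on $t$. Choosing $\dot c=b_5$, we obtain

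$$X=k(t)(x^2,xy),\qquad U=(0,k(t)y).$$

Suppose that $k(t_0)\ne0$. By (2), the curves with $y=0$, $q=0$ and $x'=kx^2$ are geodesics. Take $x(t_0)$ large, with the sign of $k(t_0)$. Then $\kappa=x/x(t_0)$ tends to infinity in a finite time, during which $k$ stays away from zero.

The frame $(\kappa^3b_5,\kappa^2b_6,\kappa b_7)$ is parallel along this geodesic, and the affine length $\int\kappa^{-3}dt$ is finite. In this frame the curvature coefficient is $k\kappa^5$, which is unbounded. This contradicts Lemma 5. Hence $k\equiv0$ and $\mathcal M_c$ is flat.

### 7.3 The algebra $\mathfrak e_1$

Now $U=0$, and $X(t,\cdot)$ is an entire function of $w$. Equation (2) reads $q'=-\overline{X_w}\,q$. This is the Euler–Lagrange equation of the action

$$\mathcal S(w)=\int|w'-X(t,w)|^2\,dt .$$

Along a geodesic $\gamma(t)$, let $\mu'=X_w\mu$ with $\mu(t_0)=1$. Then $d\sigma=|\mu|^{-2}dt$ and $q=q(t_0)/\bar\mu$. So the action of $\gamma$ is $|q(t_0)|^2$ times its affine length.

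The coordinates of Lemma 5 are $(\sigma,\hat w)$, where $w=\gamma+\mu\hat w$. In them

$$d\hat w-\hat X\,d\sigma=\mu^{-1}(dw-X\,dt),\qquad\hat X_{\hat w}\,d\sigma=X_w\,dt-d\log\mu .\tag{8}$$

In particular, a path has the same action in both coordinate systems.

Fix $t_0$. Take $t_1>t_0$ so close to it that the following open set is non-empty:

$$\mathcal U=\{w:\text{ the flow line of }X\text{ through }(t_0,w)\text{ exists on }[t_0,t_1]\}.$$

We claim that $\mathcal U=\mathbb C$. Suppose not, and fix $w_0\in\mathcal U$.

Call a sequence of $H^1$ paths $\beta_n:[t_0,t_1]\to\mathbb C$ *escaping* if $\beta_n(t_0)=w_0$ and $\sup|\beta_n|\to\infty$. Let $\mathcal E$ be the infimum of $\liminf\mathcal S(\beta_n)$ over all escaping sequences.

*$\mathcal E$ is finite.* Take points of $\mathcal U$ converging to a boundary point. Their flow lines are not uniformly bounded on $[t_0,t_1]$, but they are uniformly bounded on some interval $[t_0,t_0+\delta]$. Replace this initial piece by a segment starting at $w_0$. A subsequence is then escaping and has bounded action.

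*An escaping geodesic.* By a diagonal argument there is an escaping sequence with $\mathcal S(\beta_n)\to\mathcal E$. Up to the first time at which $|\beta_n|=j$, the paths are bounded in $H^1$. Pass to a subsequence for which these times converge, for every large integer $j$. The limits increase strictly to some $t_*\le t_1$.

A further subsequence converges, weakly in $H^1$ and uniformly, on compact subsets of $[t_0,t_*)$. The limit $\gamma$ is unbounded, and $\mathcal S(\gamma)\le\mathcal E$.

On each interval $[t_0,t']$ with $t'<t_*$, the path $\gamma$ minimises the action with fixed endpoints. Otherwise we could insert a better path into $\beta_n$, with a linear correction tending to zero. By lower semicontinuity this would lower $\mathcal E$.

So $\gamma$ is a geodesic. It is not a flow line, because $w_0\in\mathcal U$. Hence $q(t_0)\ne0$, and the affine length $\sigma_*$ of $\gamma$ is finite.

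*The contradiction.* By Lemma 5, $\hat X$ and $\hat X_{\hat w}$ are bounded on $[0,\sigma_*]\times\{|\hat w|\le1\}$. Choose $t'$ so close to $t_*$ that $\sigma_*-\sigma(t')$ is small. Then fix $n$ so large that $\mathcal S(\beta_n)\le\mathcal E+1$ and that $\hat\beta=(\beta_n-\gamma)/\mu$ satisfies $|\hat\beta(t')|\le1/2$. The Cauchy–Schwarz inequality gives $|\hat\beta|\le1$ on $[t',t_*)$.

Integrate the second identity of (8) along $\beta_n$, which is bounded on $[t_0,t_1]$. It shows that $\log\mu$ is bounded on $[t',t_*)$. So $\gamma=\beta_n-\mu\hat\beta$ is bounded, a contradiction.

Thus $\mathcal U=\mathbb C$. The flow map from $t_0$ to $t_1$ is an injective entire function, so it is affine. Differentiating in $t_1$ at $t_0$ shows that $X(t_0,\cdot)$ is affine. Since $t_0$ was arbitrary, $\mathcal M_c$ is flat. This proves Theorem B and completes the proof of Theorem A. ∎
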